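# Functional deconvolution in a periodic setting: Nonuniform case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic functional and multichannel deconvolution with no assumption on the decay of the Fourier coefficients of the kernel. We bound the minimax $L^2$-risk over a Besov ball $B^s_{p,q}(A)$ by an explicit quantity, computed from the ordered noise variances in dyadic frequency blocks. The bound is nonasymptotic and holds for every kernel. It is exact up to constants for every kernel if $2\le p<\infty$. If $1\le p<2$, it is exact under an additive condition, satisfied by all piecewise monotone spectra and by multichannel boxcar kernels of arbitrary widths. In particular, the monotone arrangement of a spectrum is least favorable. We also determine the price of adaptation, and we find a necessary and sufficient condition for the rates of the uniform case to be attainable. Finally, we show that for $p<2$ no formula in the ordered variances can be exact for all kernels.

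## 1. Introduction

Let $T=[0,1]$. A real periodic function $f$ is to be recovered from the observations
$$
y(u,t)=\int_T f(x)g(u,t-x)\,dx+n^{-1/2}z(u,t),\qquad u\in U,\ t\in T, \tag{1.1}
$$
where $z$ is Gaussian white noise and the real kernel $g$ is known and periodic in $t$. In the continuous model, $U$ is an interval with Lebesgue measure $du$. In the multichannel model, $du$ is the uniform probability on $M$ points $u_1,\dots,u_M$. The kernel enters the problem only through
$$
\tau(m)=\int_U|g_m(u)|^2\,du<\infty ,
$$
where $g_m(u)$ are the Fourier coefficients of $g(u,\cdot)$.

Pensky and Sapatinas (2009) introduced this model and treated the uniform case
$$
\tau(m)\asymp |m|^{-2\nu}\exp(-\alpha|m|^\beta). \tag{1.2}
$$
They proved lower bounds over Besov balls and showed that, for $s>\max(1/p,1/2)$, block thresholding attains them up to logarithmic factors. They also pointed out that the problem is much harder without (1.2). Pensky and Sapatinas (2010) allowed in (1.2) a power of $\ln|m|$ and a factor depending on $n$. Johnstone and Paul (2014) obtained exact adaptive rates for operators with a wavelet–vaguelette decomposition. For convolutions, this again means that $\tau$ has constant order on dyadic blocks.

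For irregular spectra, the minimax risk over Sobolev ellipsoids is known up to constants [Donoho, Liu and MacGibbon (1990), Johnstone and Raimondo (2004), Ding and Mathé (2017)]. Less is known for $p<2$, where the noise is diagonal in frequency but the signal is sparse in space. Johnstone, Kerkyacharian, Picard and Raimondo (2004) gave upper bounds, with logarithmic losses, in terms of block averages of $1/\tau$. Pensky and Sapatinas (2011) used such bounds for multichannel boxcar kernels. Kalifa and Mallat (2003) designed a basis for transfer functions that vanish at the highest frequency.

Here we drop (1.2) altogether. We define explicit quantities $\Phi_n$ and $\Omega_n$ and show that, for every kernel and every $s>(1/p-1/2)_+$, the minimax risk is $O(\Phi_n)$. We also show that one estimator attains $\Phi_n+\Omega_n$ on all these balls. Both bounds are optimal for every kernel when $2\le p<\infty$, and under Condition (A) below when $p<2$. The constants are uniform over the kernels concerned, so $\tau$ may vanish, oscillate or depend on $n$. The main new tool is Lemma 1, an inequality for stationary Gaussian noise that does not depend on where the noisy frequencies lie.

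Section 2 describes the estimator. Sections 3 and 4 contain the lower and upper bounds, and Section 5 gives examples. Section 6 discusses the limits of the results and the effect of sampling in $t$. The proofs are collected in Section 7.

## 2. Construction of an estimator

Write $e_m(t)=\exp(2\pi\mathrm i mt)$, $h_m$ for the Fourier coefficients of $h$, $\|h\|_p$ for its $L^p(T)$-norm, and $\|h\|=\|h\|_2$. The statistics
$$
y_m=\frac1{\tau(m)}\int_U\overline{g_m(u)}\,y_m(u)\,du=f_m+\sigma_mz_m,\qquad \sigma_m^2=\frac1{n\tau(m)}, \tag{2.1}
$$
are sufficient, and the $z_m$ are the Fourier coefficients of a real white noise. If $\tau(m)=0$, then $\sigma_m=\infty$ and $y_m$ is missing. We abbreviate (2.1) to $y=f+\xi$ and assume $n\ge3$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes outside $(1/4,1)$ and satisfies $\sum_{j\ge1}\chi(2^{-j}x)=1$ for $x\ge1$. Put $\Delta_0h=h_0$, $C_0=\{0\}$ and
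$$
\Delta_jh=\sum_m\chi(2^{-j}|m|)h_me_m,\qquad C_j=\{m\in\mathbb Z:2^{j-2}<m<2^j\},\qquad j\ge1 .
$$
Each frequency lies in at most two blocks, so
$$
\sum_j\|\Delta_jh\|^2\le\|h\|^2\le2\sum_j\|\Delta_jh\|^2 . \tag{2.2}
$$

Let $v_{j1}\ge\dots\ge v_{j|C_j|}$ be the variances $\sigma_m^2$, $m\in C_j$, in decreasing order, and let $V_j$ be their sum. Define
$$
w_j(k)=\frac1k\Big[\sum_{i\ge k}v_{ji}+\ln(ek)\max_{i\ge k}\,i\,v_{ji}\Big],\qquad 1\le k\le|C_j|, \tag{2.3}
$$
and put $v_{jk}=w_j(k)=0$ for $k=|C_j|+1$. Unless stated otherwise, $k$ ranges over $1,\dots,|C_j|+1$. The function $w_j$ is nonincreasing, and
$$
w_j(1)\ge V_j,\qquad v_{jk}\ln(ek)\le w_j(k)\le 2V_jk^{-1}\ln(ek). \tag{2.4}
$$

Let $Q_{jk}$ be $\Delta_j$ followed by deletion of the frequencies $\pm m$ for the $k-1$ noisiest $m\in C_j$. It maps into the space $E_{jk}$ of real trigonometric polynomials with the remaining frequencies of $\pm C_j$. We measure the cost of the deletion by
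$$
\kappa_k(h)=\inf_{h=h'+h''}\big\{\|h'\|^2+(k-1)\|h''\|_1^2\big\}.
$$
When $v_{jk}<\infty$, let $\mathcal K_{jk}\subset E_{jk}$ be a closed symmetric convex set with $\mathbb P(Q_{jk}\xi\in\mathcal K_{jk})\ge1/2$. With distances taken in $L^2$, put
$$
d_{jk}(h)=\Big(\operatorname{dist}(Q_{jk}h,\mathcal K_{jk})-\sqrt{6v_{jk}\ln k}\Big)_+ .
$$

The estimator is tuned by a finite or infinite list, indexed by $i=0,1,\dots$, of numbers $b_i\ge0$ and sequences $(k_{ij})_{j\ge0}$. We require $v_{j,k_{ij}}<\infty$ and $k_{i+1,j}\le k_{ij}$. Set
$$
P_i(h)=\sum_j\min_{k\ge k_{ij}}\{\kappa_k(\Delta_jh)+w_j(k)\},\qquad
F_i(h)=\Big(\sum_j\max_{k\ge k_{ij}}d_{jk}^2(h)\Big)^{1/2},
$$
$$
\operatorname{pen}(h)=\inf_i\{P_i(h)+b_i^2\},\qquad \operatorname{fit}(h)=\sup_i\,(F_i(h)-b_i)_+^2 .
$$
Fix a dense sequence in $L^2(T)$. The estimator $\hat f_n$ is its first element $h$ at which
$$
\operatorname{pen}(h)+\operatorname{fit}(y-h) \tag{2.5}
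$$
is within $\varepsilon$ of the infimum over the sequence. The sets $\mathcal K_{jk}$, the list and $\varepsilon>0$ are chosen in Section 4.

Suppressing unstable frequencies before exploiting spatial sparsity is an idea of Neelamani, Choi and Baraniuk (2004). Asking the residual to be close to a convex set of typical noise values is in the spirit of Juditsky and Nemirovski (2020). Below, $c$ and $C$ denote positive constants that may change from line to line.

## 3. Minimax lower bounds for the $L^2$-risk over Besov balls

Let $1\le p,q\le\infty$ and $A>0$. Put
$$
\gamma=(2/p-1)_+,\qquad s^*=s-\gamma/2,
$$
and assume throughout that $s^*>0$. Let $\mathcal A$ be the set of nonnegative sequences $a=(a_j)_{j\ge0}$ with $\|(2^{js}a_j)\|_{\ell_q}\le A$, and let
$$
B=B^s_{p,q}(A)=\{f:(\|\Delta_jf\|_p)_{j\ge0}\in\mathcal A\},\qquad
R_n=\inf_{\tilde f}\sup_{f\in B}\mathbb E\|\tilde f-f\|^2 .
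$$
The definition through Meyer wavelets gives an equivalent norm [Meyer (1992)], and so affects only constants.

With the convention $0^0=0$, define
$$
\phi_j(x)=\min_k\{x^2(k-1)^\gamma+w_j(k)\},\qquad \Phi_n=\sup_{a\in\mathcal A}\sum_j\phi_j(a_j), \tag{3.1}
$$
$$
N_j(\lambda)=|\{m\in C_j:\sigma_m^2>\lambda\}|,\qquad
\Omega_n=\inf_{\lambda>0}\Big\{\lambda\ln n+\sup_{a\in\mathcal A}\sum_ja_j^2N_j(\lambda)^\gamma\Big\}. \tag{3.2}
$$
Both quantities are positive and finite. Moreover,
$$
\tfrac12\phi_j(x)\le\max_{k\le|C_j|}\min\{x^2k^\gamma,w_j(k)\}\le\phi_j(x). \tag{3.3}
$$
The right inequality follows from the monotonicity of $w_j$. For the left one, take the largest $k\le|C_j|$ with $w_j(k)>x^2(k-1)^\gamma$, and use both $k$ and $k+1$ in (3.1).

For $p<2$, the lower bounds require that the noisy frequencies can carry a function concentrated in space.

**Condition (A).** There is $D\ge1$ such that, for each $j\ge1$, there are sets of integers $G_1\subset\dots\subset G_{|C_j|}$ and integers $m_k$ with
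$$
|G_k|\ge k/D,\qquad |G_k+G_k|\le Dk,\qquad m_k+G_k+G_k+G_k\subset\{m\in C_j:\sigma_m^2\ge v_{jk}/D\}.
$$

The condition is preserved, with a different $D$, when $\tau$ is replaced by a sequence of the same order.

**Theorem 1.** *Let $p<\infty$, and assume Condition (A) if $p<2$. Then, for all $n$,*
$$
R_n\ge c\,\Phi_n ,
$$
*where $c$ depends only on $s$, $p$ and, if $p<2$, on $D$.*

**Theorem 2.** *Assume Condition (A) if $p<2$, and let $\delta>0$. There are $c$ and $n_0$, depending only on $s$, $\delta$ and $D$, with the following property. If $n\ge n_0$ and an estimator $\tilde f$ has risk at most $n^{-\delta}\Omega_n$ at $f=0$, then*
$$
\sup_{f\in B}\mathbb E\|\tilde f-f\|^2\ge c\,\Omega_n .
$$

**Remark 1.** In (3.3), $1/k$ is the fraction of $T$ occupied by a least favorable function. The two terms of (2.3) come from different priors. One is a Gaussian process confined to a known set, and the other is a train of peaks at unknown positions.

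**Remark 2.** Every Besov ball contains zero. Theorem 2 therefore applies to any estimator whose maximal risk over some other ball is smaller than $\Omega_n$ by a power of $n$.

## 4. Minimax upper bounds for the $L^2$-risk over Besov balls

The upper bounds rest on two lemmas. The first supplies the sets $\mathcal K_{jk}$.

**Lemma 1.** *If $v_{jk}<\infty$, there is a closed symmetric convex set $\mathcal K_{jk}\subset E_{jk}$ such that $\mathbb P(Q_{jk}\xi\in\mathcal K_{jk})\ge1/2$ and, with an absolute constant $C$,*
$$
\|h\|^2\le C\{\kappa_k(h)+w_j(k)\}\qquad\text{for all }h\in\mathcal K_{jk}. \tag{4.1}
$$

**Lemma 2.** *With these sets and an absolute constant $C$, every $f\in L^2(T)$ satisfies*
$$
\|\hat f_n-f\|^2\le C\{\operatorname{pen}(f)+\operatorname{fit}(\xi)+\varepsilon\}.
$$

We use two tunings. The first depends on the ball and has a single entry:
$$
k_{0j}=\min\{k:v_{jk}\le kA^24^{-js}\},\qquad b_0=0,\qquad\varepsilon=\Phi_n . \tag{4.2}
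$$
The second depends only on $n$ and $\tau$. For $i\ge0$, put $\lambda_i=2^in^{-2}$ and
$$
k_{ij}=\min\Big\{k:v_{jk}\le\frac{\lambda_i}{(1+j/\ln n)^2}\Big\},\qquad b_i=\sqrt{6\lambda_i\ln n}+\sqrt{2i\lambda_i},\qquad\varepsilon=n^{-2}. \tag{4.3}
$$

**Theorem 3.** *Let the kernel be arbitrary, $1\le p,q\le\infty$, $s>(1/p-1/2)_+$ and $n\ge3$.*

*(a) Under (4.2), $\sup_{f\in B}\mathbb E\|\hat f_n-f\|^2\le C\Phi_n$, where $C$ depends only on $s$.*

*(b) Under (4.3), $\sup_{f\in B}\mathbb E\|\hat f_n-f\|^2\le C(\Phi_n+\Omega_n+n^{-1})$, where $C$ depends only on $s$, $p$ and $A$.*

The term $n^{-1}$ is immaterial when $\tau(0)$ is bounded, since $\Phi_n\ge\min\{A^2,1/(n\tau(0))\}$. Thus, under the assumptions of Theorem 1, the minimax risk has order $\Phi_n$. The optimal adaptive rate, in the sense of Theorem 2, is $\Phi_n+\Omega_n$.

Let $\tau^\downarrow$ be obtained by sorting the values of $\tau$ in decreasing order within each octave $2^{j-1}<m<2^j$. This leaves all $v_{jk}$ unchanged, and $\tau^\downarrow$ satisfies Condition (A) with $D=9$ by Example 1 below. Theorems 1 and 3 give the following comparison.

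**Corollary 1.** *For every kernel and $1\le p<\infty$, with constants depending only on $s$ and $p$,*
$$
R_n(\tau)\le C\,R_n(\tau^\downarrow)\asymp\Phi_n(\tau).
$$

Hence, up to constants, $\Phi_n$ is the best upper bound that can be stated in terms of the $v_{jk}$.

We next determine when the rates of the uniform case remain attainable. For $\nu>0$, let
$$
r_n=r_n(s,\nu)=\begin{cases}
n^{-2s/(2s+2\nu+1)},&2s>\gamma(2\nu+1),\\
(\ln n/n)^{s^*/(s^*+\nu)}(\ln n)^{(1-p/q)_+},&2s=\gamma(2\nu+1),\\
(\ln n/n)^{s^*/(s^*+\nu)},&2s<\gamma(2\nu+1).
\end{cases}
$$
These are the dense, boundary and sparse rates of Johnstone and Paul (2014).

**Corollary 2.** *Let $\tau$ not depend on $n$, and let $\hat f_n$ be tuned by (4.3).*

*(a) We have $R_n=O(r_n)$ for all Besov balls if and only if, for some $K<\infty$,*
$$
\sum_{m\in C_j}1/\tau(m)\le K2^{(2\nu+1)j}\qquad\text{for all }j\ge0. \tag{4.4}
$$
*Condition (4.4) is already necessary for a single ball with $p<\infty$ and $2s>\gamma(2\nu+1)$.*

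*(b) If (4.4) holds and $1/\tau(m)=O(m^{2\nu+1-\delta})$ for some $\delta>0$, then $\hat f_n$ has maximal risk $O(r_n)$ on every ball.*

*(c) If $\ln(1/\tau(m))\le K(1+m)^\beta$ for all $m\ge0$, then $\hat f_n$ has maximal risk $O((\ln n)^{-2s^*/\beta})$ on every ball.*

**Remark 3.** In model (2.1), parts (b) and (c) improve Theorem 2 of Pensky and Sapatinas (2009) in four ways:

- For $\alpha=0$, their hypothesis is the special case $\delta=1$ of (b).
- Their logarithmic factor in the dense case with $p<2$ disappears. In the uniform case this gain is due to Johnstone and Paul (2014).
- The range $s^*>1/2$ becomes $s^*>0$.
- The estimator uses none of $\nu$, $\alpha$ and $\beta$.

Example 2 shows that (b) fails for $\delta=0$.

**Remark 4.** The sets in Lemma 1 are obtained by duality. There is also an explicit choice. With $V=\sum_{i\ge k}v_{ji}$ and $t^2=4V\ln k$, take
$$
\mathcal K_{jk}=\{h\in E_{jk}:\|(|h|-t)_+\|^2\le8V/k\}.
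$$
This set has probability at least $1/2$, by (7.8) and Markov's inequality. By (7.7), it satisfies (4.1) with $w_j(k)$ replaced by $k^{-1}\ln(ek)\sum_i\min(v_{ji},v_{jk})$. The new function is nonincreasing and satisfies (2.4). These are the only properties of $w_j$ used in the upper bounds after Lemma 1. So Theorem 3 holds with this replacement, and Corollary 2(b) and (c) hold unchanged. We make no claim about the cost of minimizing (2.5).

## 5. Examples

**Example 1** (*Piecewise monotone spectra*). Suppose that each set $\{m\in C_j:\tau(m)\le x\}$ is a union of at most $K$ intervals of integers. The set where $\sigma_m^2\ge v_{jk}$ then contains an interval of at least $k/K$ integers. Hence Condition (A) holds with $G_k=\{0,\dots,\lceil k/(3K)\rceil-1\}$ and $D=3K$. This covers (1.2), and with it the heat, Laplace and wave equation examples of Pensky and Sapatinas (2009). It also covers every other monotone decay, and spectra with dead bands.

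**Example 2** (*Spectral notches*). Let $\mu>\nu$ and $0<\vartheta\le1$. Suppose that $\tau(m)\asymp m^{-2\mu}$ on an interval of $\asymp2^{\vartheta j}$ frequencies in the $j$th octave, and that $\tau(m)\asymp m^{-2\nu}$ elsewhere. Condition (A) holds by Example 1.

The function $w_j$ has the order of a sum of two functions of the form treated in Lemma 4 of Section 7.3. Using the larger of their two minimizers in (3.1), we see that $\phi_j$ has the order of the corresponding sum. Therefore, for $p<\infty$,
$$
R_n\asymp r_n(s,\nu)+r_n(s/\vartheta,\mu/\vartheta).
$$
The notch thus has dense and sparse regimes of its own.

Now let each notch be a single frequency, with $\mu>\nu+1/2$ and $p=2$. Then (3.1) and (3.2) give $\Phi_n\asymp n^{-s/(s+\mu)}$ and $\Omega_n\asymp(\ln n/n)^{s/(s+\mu)}$. Adaptation costs a logarithm, although (4.4) holds with index $\mu-1/2$. Tsybakov (2000) found a loss of this kind in severely ill-posed problems.

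**Example 3** (*Boxcar kernels of arbitrary widths*). Let $g_m(u)=\sin(2\pi mu)/(2\pi mu)$, and fix any positive $u_1,\dots,u_M$. On $C_j$ we have $\tau(m)\asymp4^{-j}\theta(m)^2$, where $\theta(m)=\max_l\operatorname{dist}(2mu_l,\mathbb Z)$ is even and subadditive. We verify Condition (A).

Let $L=(|C_j|-1)/6$, $G(x)=\{0\le m\le L:\theta(m)\le x\}$ and $K=2\cdot4^M$. Cut $[0,2L]$ into two halves and $[-2x,2x]^M$ into $4^M$ cubes. Subtracting the smallest integer in the most populated cell gives
$$
|\{0\le m\le2L:\theta(m)\le2x\}|\le K|G(x)| .
$$
Form a chain from the initial segments of the arithmetic progression $G(0)$, followed by the sets $G(2^i)$, $i\in\mathbb Z$. Consecutive sizes in the chain differ by a factor at most $K$, and each member satisfies $|G+G|\le K|G|$. Let $G_k$ be the first member with at least $k/6$ elements, so that $|G_k+G_k|\le K^2k$.

Let $x_k$ be the $k$th smallest value of $\theta$ on $C_j$. Some subinterval of $C_j$ of length $L$ contains at least $k/6$ points with $\theta\le x_k$. Hence $|G(2x_k)|\ge k/6$ and $G_k\subset G(4x_k)$. Pick $m\in C_j$ with $\theta(m)\le x_k$. For $m_k=m$ or $m_k=m-3\max G_k$, the set $m_k+G_k+G_k+G_k$ lies in $C_j$, and $\theta\le25x_k$ on it.

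Thus $R_n\asymp\Phi_n$ for all $p<\infty$ and all widths, with no Diophantine assumption.

## 6. Discussion: the limits of the formula and sampled data

One would like $R_n\asymp\Phi_n$ to hold for every kernel and every $p$. It holds for every kernel exactly when $2\le p<\infty$.

**Proposition 1.** *For each Besov ball with $p<2$, there is a kernel with $R_n=O(n^{-\delta}\Phi_n)$ for some $\delta>0$. For each Besov ball with $p=\infty$, there is a kernel with $R_n=o(\Phi_n)$.*

By Corollary 1, when $p<2$ two kernels with identical $v_{jk}$ can have polynomially different minimax rates. A formula valid without Condition (A) must therefore depend on the positions of the noisy frequencies, and we do not give one. For $p=\infty$, the proof of Theorem 1 yields, for every kernel,
$$
R_n\ge c\sup_{a\in\mathcal A}\sum_j\min\{a_j^2/(j+1),V_j\}. \tag{6.1}
$$
Up to constants, this differs from $\Phi_n$ only by the factors $j+1$. We do not close this logarithmic gap in general.

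Suppose finally that each of $M$ channels is observed only at the points $i/N$, with standard Gaussian errors, and put $n=MN$. Pensky and Sapatinas (2009) reduce this model to (2.1) by identifying discrete and continuous Fourier coefficients. Some restriction on $N$ is needed for this step. Indeed, if $g$ is even in $t$, then $\sin(2\pi Nt)$ is invisible in every channel, so the risk is at least $cN^{-2s}$.

Lemma 2 lets us account for aliasing. Assume (1.2) with $\alpha=0$, $\tau(0)\asymp1$ and $s^*+\nu>1/2$, and set $\sigma_m=\infty$ for $|m|\ge N/2$. For $|m|<N/2$, (2.1) holds with an added deterministic error $\eta_m$, where
$$
|\eta_m|\le\sum_{l\ne0}\{\tau(m+lN)/\tau(m)\}^{1/2}|f_{m+lN}| .
$$
By the Cauchy–Schwarz inequality, the terms with $|l|\asymp2^i$ contribute at most $C2^{i(1/2-\nu)}(2^iN)^{-s^*}$ to $\|\eta\|$. Hence $\|\eta\|\le CN^{-s^*}$.

Lemma 2 is deterministic, and $\operatorname{fit}(\xi+\eta)\le2\operatorname{fit}(\xi)+2\|\eta\|^2$. The missing frequencies add at most $CN^{-2s^*}$ to $\Phi_n+\Omega_n$. So the adaptive estimator has risk $O(r_n+N^{-2s^*})$ in the sampled model.

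## 7. Proofs

### 7.1. Lower bounds

Call a real trigonometric polynomial a *$j$-polynomial* if its frequencies lie in $\pm C_j$. Let $\mathcal R_j(x)$ be the supremum of the Bayes risks of priors on $j$-polynomials $h$ with $\|h\|_p\le x$.

The operators $\Delta_i$ are uniformly bounded on $L^p$, and they annihilate $j$-polynomials when $|i-j|>1$. Hence there is $c_s>0$ such that, for $a\in\mathcal A$ and finitely many $j$-polynomials $h^{(j)}$,
$$
\|h^{(j)}\|_p\le c_sa_j\ \text{ for all }j\quad\Longrightarrow\quad\sum_jh^{(j)}\in B. \tag{7.1}
$$
Blocks whose indices have the same parity are disjoint. Product priors over the even blocks, and over the odd blocks, therefore give
$$
R_n\ge\tfrac12\sum_j\mathcal R_j(c_sa_j). \tag{7.2}
$$

**Lemma 3.** *Let $X$ be a random $j$-polynomial, and let $\rho,H>0$. Suppose that the law of $\theta X$ has Bayes risk at least $c_1\theta^2\rho$ for each $0<\theta\le1$, and that*
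$$
\mathbb E\|X\|^4\le c_2\rho^2,\qquad(\mathbb E\|X\|_p)^2\le c_2\rho/H .
$$
*Then $\mathcal R_j(x)\ge c\min(\rho,x^2H)$, where $c$ depends only on $c_1$ and $c_2$.*

*Proof.* Let $L\ge1$. Choose $\theta$ so that $\rho'=\theta^2\rho$ equals $\min\{\rho,x^2H/(c_2L^4)\}$. By Markov's inequality, the event
$$
\{\|\theta X\|_p\le x,\ \|\theta X\|^2\le L\rho'\}
$$
fails with probability $\pi\le(1+c_2)L^{-2}$. The Bayes estimator for the prior conditioned on this event has squared norm at most $L\rho'$. Its risk under the unconditioned prior shows that
$$
c_1\rho'\le\mathcal R_j(x)+2L\rho'\pi+2\rho'\sqrt{c_2\pi}.
$$
Take $L$ so large that the last two terms total at most $c_1\rho'/2$. ∎

**Proof of Theorem 1.** By (3.3) and (7.2), it suffices to prove
$$
\mathcal R_j(x)\ge c\min\{x^2k^\gamma,w_j(k)\},\qquad k\le|C_j|. \tag{7.3}
$$
For $p\ge2$, only $k=1$ is needed. Replacing $\sigma_m$ by $\min(\sigma_m,L)$ lowers Bayes risks and preserves Condition (A). Letting $L\to\infty$ at the end, we may assume that all variances are finite. We write $v_i=v_{ji}$, and $\Sigma$ for the noise covariance on the $j$-polynomials.

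Suppose that $X$ is centered Gaussian with covariance $\Gamma\preceq D\Sigma$. The noise is then the sum of an $N(0,\Gamma/D)$ vector and an independent vector. Revealing the latter leaves the posterior covariance $\Gamma/(1+D)$. The same argument applies to $\theta X$, and $\mathbb E\|X\|^4\le3(\operatorname{tr}\Gamma)^2$. So the first two hypotheses of Lemma 3 hold with $\rho=\operatorname{tr}\Gamma$.

*Dense case.* Let $X\sim N(0,\Sigma)$. At every point, $X$ has variance $\rho\ge V_j$. Hence $\mathbb E\|X\|_p\le C\sqrt\rho$ for $p<\infty$, and Lemma 3 gives
$$
\mathcal R_j(x)\ge c\min(x^2,V_j)\qquad\text{for every kernel}. \tag{7.4}
$$
This is (7.3) for $k=1$. For $p=\infty$, Nikolskii's inequality gives $\mathbb E\|X\|_\infty\le C\,\mathbb E\|X\|_{j+2}\le C\sqrt{(j+1)\rho}$, which proves (6.1).

From now on $p<2$ and $k\ge2$. Put $S_k=(|G_k|^{-1}\sum_{m\in G_k}e_m)^2$. Its Fourier coefficients lie in $[0,1/|G_k|]$, sum to one, and are supported on $G_k+G_k$. Consequently,
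$$
|S_k|\le1,\qquad\|S_k\|_p^p\le\|S_k\|_1\le D/k,\qquad\|S_k\|^2\ge1/(Dk).
$$

*Localized case.* With independent standard complex Gaussian variables $\zeta_{im}$, let
$$
X=\operatorname{Re}\Big(S_k\sum_{i=k}^{|C_j|}\sqrt{v_i-v_{i+1}}\sum_{m\in m_i+G_i}\zeta_{im}e_m\Big).
$$
Since $G_k\subset G_i$, the $i$th term inside the real part has frequencies in $T_i=m_i+G_i+G_i+G_i$. For real $h$, Bessel's inequality and $|S_k|\le1$ give
$$
\operatorname{Var}\langle X,h\rangle\le\sum_{i\ge k}(v_i-v_{i+1})\sum_{m\in T_i}|h_m|^2\le D\sum_{m\in C_j}\sigma_m^2|h_m|^2 .
$$
The last step holds because $m\in T_i$ implies $v_i\le D\sigma_m^2$, and the sum over $i$ telescopes. Thus $\Gamma\preceq D\Sigma$.

Next, $\mathbb EX(t)^2=W|S_k(t)|^2$, where
$$
W=\tfrac12\sum_{i\ge k}(v_i-v_{i+1})|G_i|\ge\frac1{2D}\sum_{i\ge k}v_i .
$$
Hence $\rho=W\|S_k\|^2\ge ck^{-1}\sum_{i\ge k}v_i$ and $(\mathbb E\|X\|_p)^2\le W\|S_k\|_p^2\le C\rho k^{-\gamma}$. Lemma 3 yields
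$$
\mathcal R_j(x)\ge c\min\Big\{x^2k^\gamma,\ k^{-1}\sum_{i\ge k}v_i\Big\}.
$$

*Sparse case.* Fix $i$ with $k\le i\le|C_j|$, and fix $m'\in m_i+G_i$. Let $\varphi$ be $\operatorname{Re}(e_{m'}S_i)$, normalized in $L^2$. Then
$$
\|\varphi\|=1,\qquad\|\varphi\|_p\le Ci^{-\gamma/2},\qquad|\varphi_m|^2\le C/i,\qquad\sum_m|\varphi_m|^2/\sigma_m^2\le D/v_i . \tag{7.5}
$$

We use the restricted invertibility theorem of Bourgain and Tzafriri (1987). It states that if the Gram matrix of $L$ unit vectors has norm at most $H$, then at least $c_0L/H$ of them have Gram matrix $\succeq c_0I$, where $c_0>0$ is absolute. Consider the $L=2^{j+1}$ translates of $\varphi$ by multiples of $1/L$. By Parseval's identity, their Gram matrix has norm $L\max_m|\varphi_m|^2\le CL/i$. So there are translates $\varphi^{(1)},\dots,\varphi^{(r)}$, with $ci\le r\le i$, whose Gram matrix is $\succeq c_0I$.

On these translates we put a three-point prior, as in Donoho and Johnstone (1994). Let $\pi=1/(2k)$ and $b^2=v_i\ln k/D$, and let
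$$
X=b\sum_{l\le r}\epsilon_l\varphi^{(l)},\qquad\rho=b^2r\pi .
$$
Here the $\epsilon_l$ are independent, equal to $\pm1$ with probability $\pi/2$ each and to zero otherwise.

Under the prior $\theta X$, revealing all the other coefficients leaves an observation $\mu\epsilon_l+N(0,1)$ with $\mu^2\le\ln k$. Let $p_\pm$ and $p_0$ be its three conditional densities. The mixture density is at least $p_0/2$, so the posterior mean of $\epsilon_l$ has second moment at most
$$
\frac{\pi^2}2\int\frac{(p_+-p_-)^2}{p_0}\le\pi^2e^{\mu^2}\le\frac\pi2 .
$$
Each $\epsilon_l$ thus has Bayes risk at least $\pi/2$. By the lower bound on the Gram matrix, $\theta X$ has Bayes risk at least $c_0\theta^2\rho/2$.

Since $r\pi\ge c$, we have $\mathbb E\|X\|^4\le b^4\{3(r\pi)^2+r\pi\}\le C\rho^2$. Averaging first over the signs and using $p\le2$, we get $\mathbb E\|X\|_p^p\le b^pr\pi\|\varphi\|_p^p$. Hence $(\mathbb E\|X\|_p)^2\le C\rho k^{-\gamma}$. Lemma 3 yields
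$$
\mathcal R_j(x)\ge c\min\{x^2k^\gamma,\ k^{-1}iv_i\ln k\}.
$$
The localized and sparse cases together prove (7.3). ∎

**Proof of Theorem 2.** We use the two-point method of Lepski (1990) and Brown and Low (1996). Put $\lambda=\Omega_n/(2\ln n)$. By (3.2), there are $a\in\mathcal A$ and a finite set $\mathcal J$ of indices of equal parity such that $N_j(\lambda)\ge1$ on $\mathcal J$ and
$$
\sum_{j\in\mathcal J}a_j^2N_j(\lambda)^\gamma\ge\Omega_n/5 .
$$
For each $j\in\mathcal J$ there is a $j$-polynomial $\varphi^{(j)}$ of unit norm with $\|\varphi^{(j)}\|_p\le CN_j(\lambda)^{-\gamma/2}$, all of whose frequencies satisfy $\sigma_m^2\ge\lambda/D$. For $j=0$, take the constant one. For $p\ge2$, take a cosine and $D=1$. Otherwise take the function in (7.5) with $i=N_j(\lambda)$.

Let $f$ be the multiple of $\sum_{j\in\mathcal J}a_jN_j(\lambda)^{\gamma/2}\varphi^{(j)}$ with $\|f\|^2=c_1\Omega_n$. By (7.1), $f\in B$ if $c_1$ is small. If also $c_1\le\delta/(4D)$, then
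$$
I=\sum_m|f_m|^2/\sigma_m^2\le2Dc_1\ln n\le(\delta/2)\ln n .
$$
The likelihood ratio of $f$ against zero has second moment $e^I$ under $\mathbb P_0$. By the Cauchy–Schwarz inequality,
$$
\|\mathbb E_f\tilde f\|^2\le e^I\,\mathbb E_0\|\tilde f\|^2\le n^{-\delta/2}\Omega_n .
$$
For large $n$ this is at most $\|f\|^2/4$, so the squared bias at $f$ is at least $c_1\Omega_n/4$. ∎

### 7.2. Upper bounds

We begin with some elementary facts. The function $\sqrt{\kappa_k}$ is a seminorm, bounded by $\|\cdot\|$ and nondecreasing in $k$, and $\kappa_1=0$. If $\Pi$ is the projection onto at most $2(k-1)$ frequencies, then
$$
\kappa_k(h)\le2(k-1)^\gamma\|h\|_p^2,\qquad\|\Pi h\|^2\le3\kappa_k(h). \tag{7.6}
$$
For the first bound with $p<2$, cut $h$ at the height $(k-1)^{1/p}\|h\|_p$. The second follows from $\|\Pi h\|\le\|h'\|+\sqrt{2(k-1)}\,\|h''\|_1$.

The Huber function $H_t(x)=x^2-(|x|-t)_+^2$ is convex and at most $\min(x^2,2t|x|)$. It also satisfies $H_t(x+x')\le2H_t(x)+2H_t(x')$. Hence $\int_T H_t(h)\le2\|h'\|^2+4t\|h''\|_1$, which gives
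$$
\int_TH_t(h)\le2\kappa_k(h)+\frac{2t^2}{k-1},\qquad k\ge2. \tag{7.7}
$$

Finally, if $\mathbb P(Z>r)\le e^{-r^2/(2\lambda)}$ for all $r\ge0$, then integration gives
$$
\mathbb E\big(Z-\sqrt{2\lambda x}\big)_+^2\le2\lambda e^{-x},\qquad x\ge0. \tag{7.8}
$$
For a Gaussian vector with covariance $\preceq\lambda I$, this tail bound holds in two cases [Ledoux (2001)]. In the first, $Z$ is a centered 1-Lipschitz function of the vector. In the second, $Z$ is its distance to a set of probability at least $1/2$.

**Proof of Lemma 1.** For $k=1$, take the ball of squared radius $4V_j$. For $k=|C_j|+1$, take $\{0\}$. For the other $k$, write
$$
E=E_{jk},\qquad Z=Q_{jk}\xi,\qquad w=w_j(k),\qquad V=\sum_{i\ge k}v_{ji},\qquad v=\max_{i\ge k}iv_{ji}.
$$

*Step 1: duality.* This step adapts an argument of Dadush, Garg, Lovett and Nikolov (2016). For a large absolute constant $L$, consider the compact symmetric set
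$$
\mathcal B=\{h\in E:\|h\|^2=Lw,\ \kappa_k(h)\le w\}.
$$
Let $\Psi$ be the set of even convex functions $\psi:E\to[0,\infty)$ with $\mathbb E\psi(Z)\le1$.

Suppose that some $\psi\in\Psi$ exceeds 2 throughout $\mathcal B$, and put $\mathcal K_{jk}=\{\psi\le2\}$. This set has probability at least $1/2$. It contains no $h$ with $\|h\|^2>L\max\{w,\kappa_k(h)\}$, since a contraction of such an $h$ would lie in both $\mathcal B$ and $\mathcal K_{jk}$. The lemma then follows.

Otherwise, $\min_{\mathcal B}\psi\le2$ for every $\psi\in\Psi$. The pairing $\int\psi\,dP$ is bilinear, and it is continuous in $P$ on the compact convex set of probability measures on $\mathcal B$. By the minimax theorem [Fan (1953)], $\min_P\sup_{\psi\in\Psi}\int\psi\,dP\le2$. After symmetrization, we obtain a symmetric random element $X$ of $\mathcal B$ such that
$$
\mathbb E\psi(X)\le2\,\mathbb E\psi(Z)\qquad\text{for all even convex }\psi\ge0. \tag{7.9}
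$$
We show that this forces $\mathbb E\|X\|^2\le Cw$ with $C$ independent of $L$. That is a contradiction when $L>C$.

*Step 2: revealing $X$ from the noisiest frequencies downward.* We observe $X$ in diminishing Gaussian noise, as in stochastic localization [Eldan (2013)]. By homogeneity, assume $v_{jk}\le1/100$. For $l\ge1$, let $\Pi_l$ project $E$ onto the frequencies with $100^{-l-1}<\sigma_m^2\le100^{-l}$. Put
$$
\bar\Sigma=\sum_l100^{-l}\Pi_l,\qquad u_l=100^{-l}\operatorname{rank}\Pi_l,\qquad\rho_l=\mathbb E\|\Pi_lX\|^2 .
$$
Then $\sum_lu_l\le200V$. Also $u_l\le200v$, because in a band with $r$ positive frequencies the least noisy one has rank at least $r$.

The covariance of $Z$ is $\preceq\bar\Sigma$. Applying (7.9) to $\cosh\langle h,\cdot\rangle-1$ and using symmetry, we get
$$
\mathbb Ee^{\langle h,X\rangle}\le2e^{\langle\bar\Sigma h,h\rangle/2}-1\le e^{\langle\bar\Sigma h,h\rangle},\qquad h\in E. \tag{7.10}
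$$

Let $\eta_l\sim N(0,\sum_{i\le l}10^{-i-l}\Pi_i)$ be independent of each other and of $X$, with $\eta_0=0$. Define
$$
Y_l=\Pi_{\le l}X+\eta_l,\qquad\mathbb E_l=\mathbb E(\,\cdot\mid Y_1,\dots,Y_l),\qquad\partial_l=\mathbb E_l-\mathbb E_{l-1},\qquad X_l=\mathbb E_lX .
$$
We have $X_0=0$ and $Y_l\to X$ in mean square, so $X=\sum_l\partial_lX$.

Let $I_l$ be the relative entropy of the posterior law of $X$, given $Y_1,\dots,Y_l$, with respect to its prior law. By (7.10) and the variational formula for entropy, $\langle h,X_l\rangle\le I_l+\langle\bar\Sigma h,h\rangle$ for all $h$. Taking $h=\bar\Sigma^{-1}X_l/2$ gives $\|\bar\Sigma^{-1/2}X_l\|^2\le4I_l$.

The mutual information $\mathbb EI_l$ is at most the mean Kullback–Leibler divergence of the law of $(Y_1,\dots,Y_l)$ given $X$ from the law of $(\eta_1,\dots,\eta_l)$. Thus
$$
\mathbb EI_l\le\frac12\sum_{i\le l'\le l}10^{i+l'}\rho_i\le\frac59\sum_{i\le l}10^{i+l}\rho_i .
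$$
It follows that
$$
\mathbb E\|\Pi_{>l}\partial_lX\|^2\le\mathbb E\|\Pi_{>l}X_l\|^2\le4\cdot100^{-l-1}\mathbb EI_l\le\frac1{45}\sum_{i\le l}10^{i-l}\rho_i .
$$
Summing over $l$ gives
$$
\sum_l\mathbb E\|\Pi_{>l}\partial_lX\|^2\le\frac2{81}\mathbb E\|X\|^2. \tag{7.11}
$$

Put $\zeta_l=\Pi_lX-\eta_{l-1}=\Pi_{\le l}X-Y_{l-1}$. Since $\partial_lY_{l-1}=0$,
$$
X=\sum_l\partial_l\zeta_l+\sum_l\Pi_{>l}\partial_lX. \tag{7.12}
$$

*Step 3: the size of $\zeta$.* Fix $x\in T$, and let $|\zeta|$ be the $\ell_2$-norm of $(\zeta_l(x))_l$. If $X$ is replaced by $Z$, the coordinates of this sequence become independent centered Gaussian variables. By translation invariance, their variances are at most $u_l+\sum_{i<l}10^{i-l+1}u_i$. These have sum at most $500V$ and maximum at most $500v$.

Take $t=\sqrt{500V}+\sqrt{1000v\ln k}$. After averaging over the $\eta_l$, the quantity $(|\zeta|-t)_+^2$ is an even convex function of $X$. By (7.9) and (7.8),
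$$
\mathbb E(|\zeta|-t)_+^2\le2000\,v/k. \tag{7.13}
$$

*Step 4: stopping.* We use a standard device from martingale BMO theory [Garsia (1973)]. Let $(\zeta'_l)$ be the projection of $(\zeta_l(x))$ onto the $\ell_2$-ball of radius $t$. The martingale $W_l=\sum_{i\le l}\partial_i\zeta_i'$ has increments bounded by $2t$. Its limit $W$ satisfies
$$
\mathbb E_l(W-W_l)^2\le\mathbb E_l\sum_{i>l}(\zeta_i')^2\le t^2 .
$$
Let $\vartheta$ be the first $l$ with $|W_l|>t$, and $\vartheta=\infty$ if there is none. Then $|W_\vartheta|\le3t$, so $W_\vartheta^2\le2H_t(W_\vartheta)$. Using Jensen's inequality in the last step,
$$
\mathbb EW^2\le\mathbb EW_\vartheta^2+t^2\,\mathbb P(\vartheta<\infty)\le2\,\mathbb EW_\vartheta^2\le4\,\mathbb EH_t(W).
$$
Since $H_t(W)\le2H_t(X(x))+2(X(x)-W)^2$, we conclude that
$$
\mathbb EX(x)^2\le16\,\mathbb EH_t(X(x))+18\,\mathbb E(X(x)-W)^2 .
$$
By (7.12) and the orthogonality of martingale differences,
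$$
\mathbb E(X(x)-W)^2\le2\,\mathbb E(|\zeta|-t)_+^2+2\sum_l\mathbb E(\Pi_{>l}\partial_lX)(x)^2 .
$$
Integrate over $x$ and apply (7.7), (7.11) and (7.13):
$$
\mathbb E\|X\|^2\le C\{\mathbb E\kappa_k(X)+t^2/k+v/k\}+\tfrac89\mathbb E\|X\|^2 .
$$
Each term in braces is at most $Cw$. Hence $\mathbb E\|X\|^2\le Cw$, as required. ∎

**Proof of Lemma 2.** Let $h\in L^2(T)$, and let $h^\circ$ be the point of $\mathcal K_{jk}$ nearest to $Q_{jk}h$. By (7.6) and (2.4),
$$
\|\Delta_jh-h^\circ\|^2\le C\{\kappa_k(\Delta_jh)+w_j(k)+d_{jk}^2(h)\}.
$$
Since $\sqrt{\kappa_k}$ is 1-Lipschitz, the same bound holds for $\kappa_k(h^\circ)$. By Lemma 1 it holds for $\|h^\circ\|^2$, and therefore for $\|\Delta_jh\|^2$. Choose the minimizing $k\ge k_{ij}$ and sum over $j$. By (2.2), $\|h\|^2\le C\{P_i(h)+F_i^2(h)\}$ for every $i$, so
$$
\|h\|^2\le C\{\operatorname{pen}(h)+\operatorname{fit}(h)\}. \tag{7.14}
$$

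The function fit is even and convex. Furthermore,
$$
\operatorname{pen}((h-h')/2)\le\operatorname{pen}(h)+\operatorname{pen}(h').
$$
To see this, given choices $(i,k_j)$ for $h$ and $(i',k_j')$ for $h'$, use $\max(i,i')$ and $\min(k_j,k'_j)$ for $(h-h')/2$.

By (2.2), $\sqrt{\operatorname{pen}}$ and $\sqrt{\operatorname{fit}}$ are 1-Lipschitz in $L^2$. So the value of (2.5) at $\hat f_n$ exceeds its value at $f$ by at most $\varepsilon$. Now apply (7.14) to $(\hat f_n-f)/2=\{\xi-(y-\hat f_n)\}/2$. ∎

**Proof of Theorem 3.** By (7.8),
$$
\mathbb Ed_{jk}^2(\xi)\le2v_{jk}k^{-3}. \tag{7.15}
$$
Fix $f\in B$, and put $a_j=\|\Delta_jf\|_p\le A2^{-js}$.

(a) Write $k_j=k_{0j}$, and let $k$ attain the minimum in $\phi_j(a_j)$. If $k<k_j$, then
$$
w_j(k)\ge v_{j,k_j-1}>(k_j-1)A^24^{-js}\ge a_j^2(k_j-1)^\gamma .
$$
So using $k_j$ in place of $k$ costs at most a factor of two. By (7.6), $\operatorname{pen}(f)\le4\Phi_n$. By (7.15),
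$$
\mathbb E\operatorname{fit}(\xi)\le C\sum_jv_{j,k_j}k_j^{-2}\le CS,\qquad\text{where }S=\sum_jx_j,\quad x_j=\min(A^24^{-js},V_j).
$$

It remains to show that $S\le C\Phi_n$. Let $J\ge0$ be the first index with $\sum_{j>J}x_j\le S/2$. Then $S\le2\sum_{j\ge J}x_j\le CA^24^{-Js}$. The sequence $a'_j=c\sqrt{x_j}\,\mathbb I(j\le J)$ therefore lies in $\mathcal A$ for a small $c=c(s)$. Since $\phi_j(x)\ge\min(x^2,V_j)$, we get $\Phi_n\ge c^2S/2$. Lemma 2 completes the proof of (a).

(b) By (7.15),
$$
\mathbb EF_i^2(\xi)\le3\lambda_i\sum_j(1+j/\ln n)^{-2}\le6\lambda_i\ln n .
$$
The function $F_i$ is 1-Lipschitz and involves only frequencies with $\sigma_m^2\le\lambda_i$. Apply (7.8) with finitely many blocks and pass to the limit. This gives
$$
\mathbb E\operatorname{fit}(\xi)\le\sum_i2\lambda_ie^{-i}\le Cn^{-2}.
$$

Let $\lambda$ attain the infimum in (3.2) within a factor of two, so that $\lambda\le CA^2$. Put $J=\lceil\log_2n/(2s^*)\rceil$, and let $i$ be the first index with $\lambda_i\ge(1+J/\ln n)^2\lambda$. Then $i\le C\ln n$ and $b_i^2\le C(\lambda+n^{-2})\ln n$.

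For $j\le J$ we have $k_{ij}-1\le N_j(\lambda)$. In $P_i(f)$, use the larger of $k_{ij}$ and the minimizer in $\phi_j(a_j)$. For $j>J$, use $k=|C_j|+1$. By (7.6),
$$
P_i(f)\le2\sum_{j\le J}\{\phi_j(a_j)+a_j^2N_j(\lambda)^\gamma\}+2A^2\sum_{j>J}4^{-js^*}.
$$
Thus $\operatorname{pen}(f)\le C(\Phi_n+\Omega_n+n^{-1})$, and Lemma 2 applies. ∎

### 7.3. Evaluation of the rates

**Lemma 4.** *Let $0<\vartheta\le1$, and let $L_j\asymp2^{\vartheta j}$ be positive integers. Compute $\Phi_n$ from (3.1), with $k$ ranging over all positive integers and*
$$
w_j(k)=n^{-1}2^{(2\nu+\vartheta)j}k^{-1}\ln(ek)\,\mathbb I(k\le L_j).
$$
*Then $\Phi_n\asymp r_n(s/\vartheta,\nu/\vartheta)$.*

*Proof.* Indexing the blocks by $\vartheta j$ turns $(s,\nu,\vartheta)$ into $(s/\vartheta,\nu/\vartheta,1)$ and changes only the step of the sums below. So let $\vartheta=1$. Put
$$
W_j=2^{(2\nu+1)j}/n,\qquad2^{j_1}=n^{1/(2s+2\nu+1)},\qquad2^{j_2}=(n/\ln n)^{1/(2s^*+2\nu)}.
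$$

Suppose first that $2s>\gamma(2\nu+1)$. Choose $\mu>2\nu+1$ with $\mu\gamma<2s$. Use $k=1$ for $j\le j_1$ and $k=\lceil2^{\mu(j-j_1)}\rceil$ for $j>j_1$. The resulting terms decrease geometrically on both sides of $j_1$, so their sum is $O(4^{-sj_1})=O(r_n)$. For the lower bound, use (3.3) with $j=\lfloor j_1\rfloor$ and $k=1$.

Now suppose that $2s\le\gamma(2\nu+1)$, so that $p<2$. For $j>j_2$, the choice $k=L_j+1$ gives a total of $O(4^{-s^*j_2})$. For $j\le j_2$ and $a_j=\epsilon_j2^{-js}>0$, take $k=\lceil(W_j\ln n/a_j^2)^{p/2}\rceil$. This bounds $\phi_j(a_j)$ by a constant times
$$
a_j^p(W_j\ln n)^{1-p/2}=\epsilon_j^p\,4^{-s^*j_2}\,2^{(p/2)\{\gamma(2\nu+1)-2s\}(j-j_2)}. \tag{7.16}
$$
In the sparse case the sum is geometric. In the boundary case, $\sum_{j\le j_2}\epsilon_j^p\le C(\ln n)^{(1-p/q)_+}$. Hence $\Phi_n\le Cr_n$.

Using (3.3) with $j=\lfloor j_2\rfloor$ and $k=L_j$ gives $\Phi_n\ge c4^{-s^*j_2}$. This leaves only the boundary case with $q>p$. There, take $\epsilon_j=c(\ln n)^{-1/q}$ on the middle third of $[j_1,j_2]$. The above $k$ equals $2^{(2\nu+1)(j-j_1)}$ up to powers of $\ln n$, and $2\nu j_2\sim(2\nu+1)j_1$. Hence $n^c\le k\le L_j$ for large $n$. By (3.3), expression (7.16) is then also a lower bound, up to a constant, and summing it gives $cr_n$. ∎

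**Proof of Corollary 2.** (a) Under (4.4), inequality (2.4) and Lemma 4 give $\Phi_n=O(r_n)$, and Theorem 3(a) applies.

Conversely, (7.2) and (7.4) give $R_n\ge c\min(A^24^{-js},V_j)$ for all $p<\infty$. Suppose that $R_n\le Cn^{-2s/(2s+2\nu+1)}$, and take $n=\lceil L2^{j(2s+2\nu+1)}\rceil$ with a large constant $L$. Then $V_j\le A^24^{-js}$. Multiplying by $n$ gives (4.4).

(b) It remains to bound $\Omega_n$. We may assume $\delta<1$, and we use $N_j(\lambda)\le\min(V_j/\lambda,2^j)$.

In the dense case, take $\lambda=r_n/\ln n$. Then $N_j(\lambda)\le C2^{(2\nu+1)(j-j_1)}\ln n$. By the pointwise assumption, there is $\delta'>0$ such that $N_j(\lambda)=0$ for $j\le(1+\delta')j_1$ and large $n$. The sum in (3.2) is therefore $o(r_n)$.

In the other cases, take $\lambda=4^{\nu j_2}/n$, so that $\lambda\ln n=4^{-s^*j_2}$. The blocks with $j>j_2$ contribute $O(4^{-s^*j_2})$. For $j\le j_2$,
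$$
a_j^2N_j(\lambda)^\gamma\le C\epsilon_j^2\,4^{-s^*j_2}\,2^{\{\gamma(2\nu+1)-2s\}(j-j_2)},
$$
which is at most a constant times (7.16). Hence $\Omega_n=O(r_n)$.

(c) Let $J$ be the largest integer with $K2^{J\beta}\le(\ln n)/3$. Then $\sigma_m^2\le n^{-2/3}$ on $C_j$ for $j\le J$. Use $k=1$ on these blocks, $k=|C_j|+1$ on the others, and $\lambda=n^{-2/3}$. This gives $\Phi_n+\Omega_n=O(4^{-Js^*})$. ∎

### 7.4. Proof of Proposition 1

We place the noisy frequencies on thin sets in the sense of Rudin (1960). For even $j\ge4$, choose a set of integers $\Lambda_j\subset(2^{j-1},2^j)$ as follows.

- If $p<2$, choose greedily $\asymp2^{j/3}$ integers with distinct pairwise sums. A polynomial with frequencies in $\Lambda_j$ satisfies $\|h\|_4^4\le2\|h\|^4$. By Hölder's inequality, $\|h\|\le\sqrt2\|h\|_1$.
- If $p=\infty$, let $\Lambda_j=\{2^{j-1}+2^i:0\le i\le j-2\}$. By Sidon's theorem on lacunary series, a polynomial with frequencies in $\Lambda_j$ satisfies $\sum_m|h_m|\le C\|h\|_\infty$.

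Let $\Lambda=\bigcup_j\Lambda_j$. Put $\tau(m)=m^{-2\mu}$ on $\Lambda$, and $\tau(m)=(1+m)^{-2}$ for the other $m\ge0$. Let $\omega_m^2=\ln(j|\Lambda_j|)$ on $\Lambda_j$, and $\omega_m^2=\ln(2+m)$ off $\Lambda$. By a union bound, $Z=1+\sup_{m\ge0}|z_m|/\omega_m$ satisfies $\mathbb EZ^2\le C$.

Let $\tilde f$ minimize $\sup_{m\ge0}|y_m-\tilde f_m|/(\sigma_m\omega_m)$ over the compact set $B$. Then $h=\tilde f-f$ lies in $2B$, and
$$
|h_m|\le2Z\sigma_m\omega_m . \tag{7.17}
$$
Put $h^{(j)}=\sum_{m\in\Lambda_j}h_me_m$. Apply to $h$ a smooth multiplier that equals one on $[2^{j-1},2^j]$ and vanishes outside $I_j=(2^{j-2},2^{j+1})$. The result has $L^p$-norm at most $C2^{-js}$. It differs from $h^{(j)}$ only at frequencies in $I_j\setminus\Lambda$.

*The case $p<2$.* The choice of $\Lambda_j$ gives
$$
\|h^{(j)}\|^2\le C4^{-js}+C\sum_{m\in I_j\setminus\Lambda}|h_m|^2 .
$$
Use this bound for $j>J$, and (7.17) for $j\le J$. Off $\Lambda$, use (7.17) for $m<2^{J'}$, and $h\in2B$ for the remaining $m$. We obtain
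$$
\mathbb E\|h\|^2\le C\big\{n^{-1}J2^{(2\mu+1/3)J}+4^{-Js}+n^{-1}J'2^{3J'}+4^{-J's^*}\big\}.
$$
For large $\mu$, optimizing over $J$ and $J'$ gives
$$
R_n\le C(\ln n/n)^{2s/(2s+2\mu+1/3)}.
$$
On the other hand, (3.3) with $k=|\Lambda_j|$ gives
$$
\Phi_n\ge c\max_{j\text{ even}}\min\{2^{-j(2s-\gamma/3)},4^{j\mu}/n\}\ge c\,n^{-(2s-\gamma/3)/(2s-\gamma/3+2\mu)} .
$$
As $\mu\to\infty$, the ratio of the two rate exponents tends to $2s/(2s-\gamma/3)>1$. Any sufficiently large $\mu$ proves the first claim.

*The case $p=\infty$.* Take $\mu=s+3$, and choose $J$ with $4^{J(s+\mu)}\asymp n/\ln\ln n$. For $j\le J$, Sidon's inequality and (7.17) give
$$
\sum_{m\in\Lambda_j}|h_m|\le C2^{-js}+CZ2^{3j}n^{-1/2}\le CZ2^{-js}.
$$
Multiplying by the bound (7.17) on $\Lambda_j$, we get
$$
\|h^{(j)}\|^2\le CZ^22^{j(\mu-s)}(\ln\ln n/n)^{1/2}.
$$
The sum over $j\le J$ is at most $CZ^24^{-Js}$. The other frequencies below $2^J$ contribute at most $CZ^2J2^{3J}/n$, and the remaining ones at most $C4^{-Js}$. Therefore
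$$
R_n\le C(\ln\ln n/n)^{s/(s+\mu)},
$$
whereas
$$
\Phi_n\ge c\max_{j\text{ even}}\min\{4^{-js},j4^{j\mu}/n\}\ge c(\ln n/n)^{s/(s+\mu)}.
$$
This proves the second claim. ∎
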